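\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\T{{\mathbb T}} \def\N{{\mathbb N}} \def\F{{\mathbb F}}
\def\PP{{\mathbb P}} \def\LL{{\mathbb L}} \def\GG{{\mathbb G}}
\def\cG{{\mathcal G}} \def\cV{{\mathcal V}} \def\cE{{\mathcal E}}
\def\cB{{\mathcal B}} \def\cK{{\mathcal K}} \def\cW{{\mathcal W}}
\def\cP{{\mathcal P}} \def\cI{{\mathcal I}}
\def\vt{\vartheta} \def\vk{\varkappa} \def\wt{\widetilde}
\def\sm{\setminus} \def\no{\noindent} \def\bu{\bullet}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

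\title[The band structure determines almost all periodic graphs]
{The band structure determines almost all periodic graphs of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $\Z^d$-periodic discrete graphs and ask whether the band functions determine the graph. Fix $d\ge4$ and the range $R\ge1$ of the edges, with $R\ge2$ if $d=4$, and let the number $\nu$ of vertices per period grow. We prove that for almost every such graph, and for every periodic potential on it, the band functions determine both the graph and the potential, up to isomorphism and inversion, among all periodic graphs with potentials. The proportion of exceptional graphs decays faster than any power of $\nu$. For Laplacians this is the periodic analogue of Haemers' conjecture that almost all finite graphs are determined by their spectrum. If the number of vertices per period is known, one band function on an open set is enough.
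\end{abstract}

\maketitle

\section{Introduction}

Much of the spectral theory of periodic graphs estimates the spectrum through invariants of the graph. Korotyaev and Saburova \cite{KS20} introduced one such invariant, the least number $\cI$ of edges through which the fiber Laplacian depends on the quasimomentum, and used it to estimate bands and effective masses. They also solved an inverse problem in which the fiber matrices are given and a periodic graph is to be found. In the inverse \emph{spectral} problem only the eigenvalues of these matrices are given. The uniqueness theorems available for it fix a particular lattice and recover a generic potential, see \cite{K89}, \cite{GKT93}, \cite{S26}.

In this paper the graph is unknown as well, it carries no weights, and the potential is arbitrary. In particular, the potential may be zero, so that there is no continuous parameter which could be taken generic. Our goals, in dimensions $d\ge4$, are:

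$\bu$ to prove that the band structure is a complete invariant of almost every periodic graph, together with any potential on it;

$\bu$ to show that a single band function already contains this information;

$\bu$ to give an algebraic condition under which the eigenvalues determine the fiber matrices, and to verify it for almost all graphs.

\subsection{Periodic graphs}
A \emph{periodic graph} of dimension $d$ is a locally finite graph $\cG=(\cV,\cE)$ with a free action $v\mapsto v+n$ of $\Z^d$ by automorphisms, such that the \emph{fundamental graph} $G_*=\cG/\Z^d$ is finite. Multiple edges are allowed, and connectedness is not assumed. We exclude loops of $\cG$, since the Laplacian does not see them.

Choose representatives $v_1,\dots,v_\nu$ of the vertex orbits and write $\N_\nu=\{1,\dots,\nu\}$. An edge from $v_i$ to $v_j+n$ gives an oriented edge $\mathbf e$ of $G_*$ from $i$ to $j$ with \emph{index} $\tau(\mathbf e)=n$. Let $A_n(i,j)$ be the number of such edges. The $\nu\times\nu$ matrices $A_n$ satisfy $A_{-n}=A_n^t$, and $A_0$ has zero diagonal. If each $v_i$ is replaced by $v_i-g(i)$, where $g(i)\in\Z^d$, the index becomes
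\begin{equation}\label{gauge}
\tau(\mathbf e)+g(j)-g(i).
\end{equation}
We say that the graph, with the chosen representatives, has \emph{range} $R$ if $A_n=0$ whenever $\max_j|n_j|>R$.

Let $\GG(d,R,\nu)$ be the set of all simple periodic graphs of range $R$ on the vertex set $\N_\nu\times\Z^d$, with $v_i=(i,0)$. We give this finite set the uniform probability measure. If one vector is selected from each pair $\pm n\ne0$ in $[-R,R]^d$, then the entries of the corresponding matrices $A_n$ are independent and uniformly distributed in $\{0,1\}$.

\subsection{Schr\"odinger operators and band structure}
Let $Q$ be a real $\Z^d$-periodic function on $\cV$. The Schr\"odinger operator $H=\Delta+Q$ acts on $\ell^2(\cV)$, where $(\Delta f)(v)=\sum(f(v)-f(u))$ and the sum is over the edges $(v,u)$ leaving $v$. It is unitarily equivalent to the direct integral over $\vt\in\T^d$ of the \emph{fiber matrices}
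\begin{equation}\label{fiber}
H(z)=\vk+Q-\sum_{n\in\Z^d}A_nz^n,\qquad z=(e^{i\vt_1},\dots,e^{i\vt_d}),
\end{equation}
see \cite{KS20}. Here $\vk$ and $Q$ are the diagonal matrices of the degrees and of the values of the potential. The eigenvalues $\lambda_1(\vt)\le\dots\le\lambda_\nu(\vt)$ of $H(z)$ are the \emph{band functions}. To know them is to know the \emph{dispersion polynomial}
$$
P(z,\lambda)=\det(\lambda-H(z))\in\C[z_1^{\pm1},\dots,z_d^{\pm1},\lambda].
$$

Two pairs $(\cG,Q)$ and $(\cG',Q')$ are \emph{Floquet isospectral} if they have the same band functions. They are \emph{equivalent} if there are a graph isomorphism $\varphi:\cG\to\cG'$ and a sign $\epsilon=\pm1$ such that
$$
Q'\circ\varphi=Q,\qquad \varphi(v+n)=\varphi(v)+\epsilon n\quad\text{for all }v\in\cV,\ n\in\Z^d .
$$
Equivalent pairs are Floquet isospectral. For $\epsilon=-1$ this follows from $H(z^{-1})=H(z)^t$.

\medskip

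Section \ref{S2} contains the statements and a review of earlier work. In Section \ref{S3} we prove a deterministic rigidity theorem for fiber matrices. In Section \ref{S4} we verify its hypothesis for almost all graphs; this is the central step. In Section \ref{S5} we return from matrices to graphs.

\section{Main results}\label{S2}

\subsection{Uniqueness in the inverse spectral problem}

\begin{theorem}\label{T1}
Let $d\ge4$, $R\ge1$ and $(d,R)\ne(4,1)$. For every $K>0$ there is $C=C(d,R,K)$ such that all graphs $\cG\in\GG(d,R,\nu)$, except for a proportion at most $C\nu^{-K}$, have the following properties for \textbf{every} periodic potential $Q$.

i) Let $\cG'$ be any periodic graph of dimension $d$, with no restriction on its range or on the multiplicities of its edges, and let $Q'$ be a periodic potential on it. If $(\cG',Q')$ is Floquet isospectral to $(\cG,Q)$, then these pairs are equivalent.

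ii) No potential $Q'\ne Q$ on $\cG$ has the same band functions as $Q$.

iii) The dispersion polynomial of $(\cG,Q)$ is irreducible.
\end{theorem}

\begin{corollary}\label{C1}
Let $(\cG,Q)$ have properties i) and iii), and let $\cG'$ have at most $\nu$ vertices per period. If some band function of $(\cG',Q')$ agrees with some band function of $(\cG,Q)$ on a non-empty open subset of $\T^d$, then the two pairs are equivalent.
\end{corollary}

\no\textbf{Remarks.} 1) The choices $Q=0$ and $Q=-\vk$ give the Laplacian and, up to sign, the adjacency operator. Thus for almost all graphs the band functions of $\Delta$ determine the fundamental graph, the invariant $\cI$ of \cite{KS20}, and every other invariant.

2) Exceptional graphs exist. The Cartesian products of the lattice $\Z^d$ with the Shrikhande graph and with the $4\times4$ rook's graph are inequivalent, and their Laplacians are Floquet isospectral.

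3) On a connected graph $\lambda_1(\vt)$ is analytic near $\vt=0$, and its quadratic term gives the effective mass tensor. By Corollary \ref{C1} the full Taylor series, together with $\nu$, gives the graph and the potential. The bound on the number of vertices is needed, since the product of $\cG$ with a single edge has the same first band function.

4) We do not obtain the theorem for $d\le3$ or for $(d,R)=(4,1)$. The proof uses three quasimomenta for a Lefschetz theorem and a fourth one as a source of independent randomness.

\medskip

We review the closest results. On $\Z^d$, $d\ge2$, generic potentials are determined by the Floquet spectrum up to the obvious symmetries; see Kappeler \cite{K89} and Gieseker, Kn\"orrer and Trubowitz \cite{GKT93} for the precise assumptions. Saburova \cite{S26} recently proved this for the hexagonal and Kagome lattices. In these works the graph is given. Rueckriemen \cite{R13} recovered planar $3$-connected metric graphs from their spectra for all magnetic fluxes, which corresponds to taking $d$ equal to the Betti number of $G_*$. In Theorem \ref{T1} the dimension is fixed, while the Betti number is typically of order $\nu^2$. Irreducibility of the dispersion polynomial for generic parameters is studied in \cite{FL26}.

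For finite graphs, the conjecture that almost all of them are determined by their spectrum \cite{DH03}, \cite{H16} is open. Koval and Kwan \cite{KK24} found exponentially many such graphs, and Xiang \cite{X26} proved the conjecture for the generalized spectrum, that is, when the spectrum of the complement is also given. Those data provide a rational orthogonal matrix conjugating the two adjacency matrices. For Floquet isospectral graphs the conjugating matrix may a priori depend on the quasimomentum, and our main task is to prove that it can be chosen constant.

\subsection{Rigidity of fiber matrices}
Fix $r\ge1$. Let $\cB_d=(\PP^1)^d$ and $L=\mathcal O(r,\dots,r)$, and let $p:\LL_d\to\cB_d$ be the total space of the line bundle $L$. A $\nu\times\nu$ matrix polynomial
$$
T(z)=\sum_{k\in\{0,\dots,r\}^d}T_kz^k
$$
is a matrix of sections of $L$. The space $\LL_d$ is covered by $2^d$ affine charts with coordinates $x=(y,\mu)\in\C^d\times\C$, where each $y_j$ is $z_j$ or $1/z_j$. In each chart $T$ is again a polynomial $T(y)$, with the same coefficients in a different order. Put
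$$
M(x)=\mu-T(y).
$$
A triple $(x,[v],[w])\in\LL_d\times\PP^{\nu-1}\times\PP^{\nu-1}$ is \emph{critical} if
\begin{equation}\label{crit}
M(x)v=0,\qquad w^tM(x)=0,\qquad w^t\,dM(x)\,v=0 .
\end{equation}
The last condition means that $w^tv=0$ and $w^t\partial_jT(y)v=0$ for all $j$. A change of chart multiplies $M$ by a non-vanishing scalar function, so it preserves \eqref{crit}. Let $Z(T)\subset\cB_d$ be the projection of the set of critical triples. It is a closed algebraic set, since the hypersurface $\det M=0$ is finite over $\cB_d$.

\begin{theorem}\label{T2}
Let $d\ge3$, $\nu\ge2$ and $\dim Z(T)\le d-4$, which for $d=3$ means that $Z(T)$ is empty. Then $\det(\mu-T(z))$ is irreducible in $\C[z^{\pm1},\mu]$. If $T'$ is a matrix polynomial of degree at most $r$ in each variable and $\det(\mu-T')=\det(\mu-T)$, then
$$
T'=CTC^{-1}\qquad\text{or}\qquad T'=CT^tC^{-1}
$$
for some constant invertible matrix $C$.
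\end{theorem}

To a graph of range $R$ with a potential we attach, with $r=2R$, the matrix polynomial
\begin{equation}\label{TGQ}
T_{\cG,Q}(z)=-(z_1\cdots z_d)^RH(z).
\end{equation}

\begin{theorem}\label{T3}
Let $d,R$ be as in Theorem \ref{T1} and let $K>0$. With probability $1-O(\nu^{-K})$ a graph $\cG\in\GG(d,R,\nu)$ satisfies $\dim Z(T_{\cG,Q})\le d-4$ for all $Q$ simultaneously.
\end{theorem}

\no\textbf{Remarks.} 1) Theorem \ref{T2} rests on the classical correspondence between determinantal representations and sheaves, see \cite{BNR89}, \cite{B00}. Its closest predecessor is the theorem of Reichstein and Vistoli \cite{RV17}: a general tuple of at least three matrices shares its characteristic polynomial with only finitely many others, up to conjugacy.

2) Statements about general matrices do not give Theorem \ref{T3}. The relevant discriminants have degree growing with $\nu$, and could a priori vanish at all matrices with entries $0$ and $1$. Theorem \ref{T3} is a Bertini theorem for such matrices.

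\section{Rigidity of fiber matrices}\label{S3}

In this section the assumptions of Theorem \ref{T2} hold and $\PP=\PP^{\nu-1}$. We use Sommese's form of the Lefschetz theorem \cite[Theorem 7.1.1]{L04}.

\smallskip
\emph{Let $N$ be a smooth complex projective variety of dimension $n$, and let $N_0$ be the zero locus of a section of an ample vector bundle of rank $e$ on $N$. Then $H^i(N,\Z)\to H^i(N_0,\Z)$ is bijective for $i<n-e$ and injective for $i=n-e$.}

\subsection{The variety of eigenvectors}
Let $Y\subset\cB_d$ be the intersection of $d-3$ general divisors of $|L^2|$, so that $Y=\cB_3$ if $d=3$. It is a smooth connected threefold which meets $(\C^*)^d$ and avoids $Z(T)$. By the Lefschetz theorem $H^1(Y,\Z)=0$ and $\Pic Y=H^2(Y,\Z)=\Z^d$. Restriction of sections of $L$ to $Y$ is injective, since at each step its kernel is the space of sections of $L^{-1}$.

Define the schemes
$$
X=\{x\in p^{-1}(Y):\det M(x)=0\},\qquad
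\wt X=\{(x,[v])\in p^{-1}(Y)\times\PP:M(x)v=0\}.
$$
Let $\pi:\wt X\to X$ be the projection, $\Sigma\subset X$ the set where $\dim\ker M\ge2$, and $U=X\sm\Sigma$. Let $\ell$ be the class of $\mathcal O_\PP(1)$ on $\wt X$.

\begin{lemma}\label{L1}
i) $\wt X$ is a smooth connected projective threefold, $\Pic\wt X=\Z\ell\oplus\Pic Y$, and the canonical class of $\wt X$ lies in $\Pic Y$.

ii) The map $\pi$ is an isomorphism over $U$, we have $\dim\Sigma\le1$, and $\dim\ker M=2$ on $\Sigma$.
\end{lemma}

\begin{proof}
\emph{i}) At a solution of $M(x)v=0$ in $\LL_d\times\PP$, the differential of these $\nu$ equations fails to be onto exactly when some $w\ne0$ satisfies \eqref{crit}. So over $\cB_d\sm Z(T)$ they define a smooth scheme of dimension $d$. By Bertini's theorem $\wt X$ is smooth of dimension $3$.

The eigenvalue $\mu$ is a regular function of $y$ and $[v]$. Therefore $\wt X$ is also the zero scheme in $Y\times\PP$ of the section $v\mapsto Tv \bmod v$ of $\mathcal T_\PP\otimes L$, where $\mathcal T_\PP$ is the tangent bundle. This bundle has rank $\nu-1$. It is ample, being a quotient of $(\mathcal O_\PP(1)\otimes L)^{\oplus\nu}$. By Sommese's theorem $\wt X$ is connected, $H^1(\wt X,\Z)=0$ and $H^2(\wt X,\Z)=\Z\ell\oplus H^2(Y,\Z)$. This gives the Picard group. By adjunction, $K_{\wt X}=K_Y+(\nu-1)L$.

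\emph{ii}) Near a point of $U$, row and column operations bring $M$ to the diagonal form $(1,\dots,1,\det M)$. Hence $\pi$ is an isomorphism of schemes over $U$. The fibers of $\pi$ over $\Sigma$ have positive dimension, and $\pi$ is a surjection of threefolds with irreducible source. So $\dim\pi^{-1}(\Sigma)\le2$ and $\dim\Sigma\le1$.

Suppose that $\dim\ker M(x)=c\ge3$. On the four-dimensional space $p^{-1}(Y)$ the condition $w^t\,dM(x)v=0$ consists of four bilinear equations for $v\in\ker M(x)$ and $w\in\ker M(x)^t$. They have a solution in $\PP^{c-1}\times\PP^{c-1}$, which has dimension at least $4$. This contradicts the smoothness of $\wt X$.
\end{proof}

\subsection{Line bundles}
By Lemma \ref{L1} the group $\cP=\Pic U/p^*\Pic Y$ is cyclic and generated by $\ell$. For any $T'$ as in Theorem \ref{T2}, let $\cK(T')$ be the cokernel of
$$
\mu-T':(p^*L^{-1})^{\oplus\nu}\to\mathcal O^{\oplus\nu}\qquad\text{on }p^{-1}(Y).
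$$
It is a sheaf on $X$. Moreover $p_*\cK(T')=\mathcal O_Y^{\oplus\nu}$, and $\mu$ acts on this bundle as $T'$.

\begin{lemma}\label{L2}
i) The sheaf $\cK(T')$ is a line bundle on $U$, and its class $[T']\in\cP$ is non-zero.

ii) $[T^t]=\ell$ and $[T]=-\ell$.

iii) If $[T']=[T'']$, then $T'$ and $T''$ are conjugate by a constant matrix.
\end{lemma}

\begin{proof}
The set $p(\Sigma)$ has codimension at least $2$ in $Y$. Hence an isomorphism over $Y\sm p(\Sigma)$ between vector bundles on $Y$ extends to an isomorphism over $Y$.

\emph{i}) Where $\mu-T'$ has corank at least $2$, the differential of its determinant vanishes. Since $U$ is smooth, the corank is $1$ on $U$, and the local diagonal form shows that $\cK(T')$ is a line bundle there. Suppose it is isomorphic on $U$ to $p^*m$ with $m\in\Pic Y$. Pushing forward, we get
$$
\mathcal O_Y^{\oplus\nu}\cong m\otimes p_*\mathcal O_X=m\otimes(\mathcal O_Y\oplus L^{-1}\oplus\dots\oplus L^{1-\nu}).
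$$
A line bundle which is a summand of a trivial bundle on $Y$ is trivial. As $\nu\ge2$, the ample bundle $L$ would be trivial, which is false.

\emph{ii}) On $U$ the cokernel of $M^t$ is dual to $\ker M=\mathcal O_\PP(-1)$, so $[T^t]=\ell$. The adjugate matrix of $M$ is a nowhere vanishing section of $\ker M\otimes\ker M^t\otimes p^*L^{\nu-1}$ on $U$. Hence $[T]+[T^t]=0$.

\emph{iii}) Push forward an isomorphism $\cK(T'')\otimes p^*m\cong\cK(T')$ on $U$. We get an isomorphism $C:m^{\oplus\nu}\to\mathcal O_Y^{\oplus\nu}$ with $CT''=T'C$ on $Y$. Then $m$ is trivial, and $C$ is constant because $Y$ is projective and connected. Sections of $L$ are determined by their restrictions to $Y$, so $CT''=T'C$ on $\cB_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The open set $U$ is smooth, irreducible and dense in $X$. A non-trivial factorization of $\det(\mu-T(z))$ can be taken with factors monic in $\mu$. Over $Y\cap(\C^*)^d$ it would make $U$ reducible or non-reduced. This proves irreducibility.

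By Lemma \ref{L2} it remains to show that $[T']=\pm\ell$. We distinguish two cases.

\emph{Case 1: $\dim\Sigma=1$.} Let $E\subset\wt X$ be the reduced preimage of an irreducible curve in $\Sigma$. By Lemma \ref{L1} it is a $\PP^1$-bundle over this curve. A general fiber $f$ satisfies $K_E\cdot f=-2$ and $\ell\cdot f=1$, and it has degree zero against $\Pic Y$. In particular $K_{\wt X}\cdot f=0$, and adjunction gives $E\cdot f=-2$. So the class of $E$ is $-2\ell$ modulo $\Pic Y$. Since $E$ does not meet $\pi^{-1}(U)$, we have $2\ell=0$ in $\cP$. As $[T']\ne0$, it follows that $[T']=\ell$.

\emph{Case 2: $\Sigma$ is finite.} Write $[T']=k\ell$ with $k\in\Z$. Let $S_0\subset Y$ be a general surface in $|L^2|$, and let $S$ be its preimage in $X$. Then $S\subset U$, and $S$ is smooth. It is the zero locus of a section of an ample bundle on $S_0\times\PP$. Hence $S$ is connected, and $H^2(Y\times\PP,\Q)\to H^2(S,\Q)$ is injective.

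Let $N\subset H^2(S,\Q)$ be the span of the image of $\Pic Y$. It contains $K_S$ and an ample class, and it does not contain $\ell$. By the Hodge index theorem the intersection form is non-degenerate on $N$, and
$$
\ell=\ell_0+a,\qquad a\in N,\qquad \ell_0\perp N,\qquad \ell_0^2<0 .
$$
The class of $\cK(T')|_S$ is $k\ell_0+a'$ with $a'\in N$.

Both $\cK(T^t)|_S$ and $\cK(T')|_S$ push forward to the trivial bundle of rank $\nu$ under the finite map $S\to S_0$. So they have the same Euler characteristic after twisting by any $m\in\Pic Y$. By the Riemann--Roch theorem,
$$
\ell_0^2+(a+m)(a+m-K_S)=k^2\ell_0^2+(a'+m)(a'+m-K_S).
$$
Subtracting the identity for $m=0$ gives $(a-a')\cdot m=0$ for all $m$. Thus $a=a'$, and then $k^2=1$.
\end{proof}

\section{Critical triples of random fiber matrices}\label{S4}

We call an event \emph{negligible} if its probability is $O(\nu^{-K})$ for every $K$. Implied constants may depend on all fixed parameters, but not on $\nu$.

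The idea is as follows. A curve of critical points must meet a face $y_j=0$ of the base. On this face the derivative in the direction $y_j$ is independent of the matrix itself. If the face carries only finitely many critical triples, the derivative condition is unlikely to hold at any of them. Separating a polynomial from its derivatives is an idea of Poonen \cite{P04}, who does it differently, in positive characteristic. The use of inverse Littlewood--Offord theory for eigenvectors follows Tao and Vu \cite{TV17}. Here we need it at all complex quasimomenta at once.

\subsection{Overdetermined random systems}
The first lemma is a variant of the B\'ezout bound for zero patterns of polynomials \cite{H83}.

\begin{lemma}\label{L3}
Let $\F$ be an algebraically closed field and $\Omega\subset\F^k$ any set. Let $f_1,\dots,f_N$ be independent random polynomials on $\F^k$ of degree at most $D\ge1$, each with finitely many possible outcomes. Suppose that $\Prob(f_i(x)=0)\le q$ for all $i$ and all $x\in\Omega$. Then the probability that they have a common zero in $\Omega$ is at most
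$$
\sum_{j\le k}\binom Nj D^jq^{N-j}.
$$
\end{lemma}

\begin{proof}
For $S\subset\N_N$ we define a family $\cW_S$ of irreducible varieties. Put $\cW_\varnothing=\{\F^k\}$. If $i$ exceeds all elements of $S$, let $\cW_{S\cup\{i\}}$ consist of the components of $W\cap\{f_i=0\}$, for those $W\in\cW_S$ on which $f_i$ is not identically zero. By B\'ezout's inequality the degrees of the members of $\cW_S$ sum to at most $D^{\#S}$. In each member $W$ meeting $\Omega$ choose a point $x_W\in W\cap\Omega$, depending only on the polynomials $f_i$ with $i\in S$.

Let $x\in\Omega$ be a common zero. Starting from $W=\F^k$, take the least $i$ such that $f_i$ does not vanish identically on $W$, replace $W$ by a component of $W\cap\{f_i=0\}$ containing $x$, and repeat. The indices increase and the dimension drops. We arrive at some $W\in\cW_S$ with $\#S\le k$ on which all $f_i$ vanish. In particular $f_i(x_W)=0$ for all $i\notin S$. Conditionally on the polynomials indexed by $S$, this has probability at most $q^{N-\#S}$ for each $W$. It remains to sum over $W$ and $S$.
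\end{proof}

\subsection{Eigenvectors}
For $v\in\C^\nu$ put
$$
\rho(v)=\max_{c\in\C}\Prob(\xi_1v_1+\dots+\xi_\nu v_\nu=c),
$$
where the $\xi_i$ are independent and uniform in $\{0,1\}$. Signs $\pm1$ would give the same value. If $v\ne0$, then $\rho(v)\le\frac12$.

A \emph{proper symmetric progression of rank $t$} is a set $\{\sum_{j=1}^ta_jg_j: a_j\in\Z,\ |a_j|\le N_j\}$ in which all these sums are distinct. We use the inverse theorem of Nguyen and Vu \cite[Theorem 2.5]{NV11}, which holds in any torsion-free abelian group, in the following case.

\smallskip
\emph{If $\rho(v)\ge\nu^{-K}$, then all but at most $\lceil\sqrt\nu\,\rceil$ coordinates of $v$ lie in a proper symmetric progression of rank $t=O_K(1)$ and of cardinality $O_K(\rho(v)^{-1}\nu^{-t/4})$.}
\smallskip

Fix $m\ge0$ and $r\ge1$. A \emph{random matrix polynomial} on $\cB_m$ is
$$
F(y)=\sum_{k\in\{0,\dots,r\}^m}F_ky^k,
$$
where all entries of the $\nu\times\nu$ matrices $F_k$ are independent and uniform in $\{0,1\}$. Its distribution is the same in every chart and is invariant under transposition. Up to the end of Proposition \ref{P1} we write $M(x)=\mu-F(y)$ for $x\in\LL_m$.

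\begin{lemma}\label{L4}
Fix $s$ and $K$. The following event is negligible: there are $x\in\LL_m$ and $v\ne0$ such that $\rho(v)>\nu^{-K}$ and $M(x)v$ has at most $s$ non-zero coordinates.
\end{lemma}

\begin{proof}
At the cost of a factor $\nu^{O(1)}$ we may fix a chart, a set of $\nu-s$ coordinates on which $M(x)v$ vanishes, and a power $q$ of $\frac12$ such that $q/2<\rho(v)\le q$. Here $\nu^{-K}<q\le\frac12$.

The progression given by the inverse theorem is $\{0\}$ if its rank is zero. In all cases it has at most
$$
h=\max\{1,\ C_Kq^{-1}\nu^{-1/4}\}
$$
elements, and $hq\le\frac12$ for large $\nu$. Fix the set of exceptional coordinates of $v$, the rank, the bounds $N_j$, and the integers $a_j$ of each remaining coordinate. There are at most $\nu^{O(\sqrt\nu)}h^\nu$ choices. Now $v$ is a fixed linear function of the generators $g_j$ and of the exceptional coordinates. Together with $x$, these are $k=O(\sqrt\nu)$ complex parameters.

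The $\nu-s$ chosen coordinates of $M(x)v$ are random polynomials of degree at most $mr+2$ in these parameters. They are independent, since they use different rows of $F$. Let $\Omega$ be the set of parameters with $\rho(v)\le q$. At a point of $\Omega$ each polynomial vanishes with probability at most $q$, as we see by conditioning on all coefficients of $F$ except $F_0$. By Lemma \ref{L3} and the bound $q>\nu^{-K}$, a common zero in $\Omega$ has probability at most $\nu^{O(\sqrt\nu)}q^\nu$. The total is at most
$$
\nu^{O(\sqrt\nu)}(hq)^\nu\le\nu^{O(\sqrt\nu)}2^{-\nu}.\qedhere
$$
\end{proof}

\subsection{Critical triples of submatrices}
For $I,J\subset\N_\nu$ let $M_{IJ}$ be the submatrix with rows $I$ and columns $J$. Call $(I,J)$ \emph{$s$-admissible} if one of the two sets contains the other and both have at least $\nu-s$ elements. Let
$$
\Crit(I,J)\subset\LL_m\times\PP(\C^J)\times\PP(\C^I)
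$$
be the set defined by \eqref{crit} with $M_{IJ}$ in place of $M$, and let $\crit(I,J)$ be its projection to $\LL_m$.

If $J\subset I$, then $\crit(I,J)$ is a closed subset of $\{\det M_{JJ}=0\}$. If $I\subset J$, it is a closed subset of $\{\det M_{II}=0\}$. Hence for an admissible pair $\crit(I,J)$ is complete and finite over $\cB_m$. Note also that Lemma \ref{L4} applies to the vectors of $\ker M_{IJ}(x)$, extended by zero.

\begin{lemma}\label{L5}
If $\crit(I,J)$ is finite, it has $O(\nu^{m+2})$ points. The same holds for $\Crit(I,J)$.
\end{lemma}

\begin{proof}
Fix a chart and an integer $t$, and consider the points of $\crit(I,J)$ in this chart at which $M_{IJ}$ has rank $t$. After generic constant changes of basis on the left and on the right, the leading $t\times t$ minor $\delta$ is non-zero at all of them.

On the open set $\{\delta\ne0\}$ the rank equals $t$ exactly where all minors of order $t+1$ vanish. There Cramer's rule gives bases of the right and left kernels whose entries are polynomials in $x$ of degree $O(\nu)$. Let $a=\#J-t$ and $b=\#I-t$ be the dimensions of these kernels. The point lies in $\crit(I,J)$ if and only if $m+1$ bilinear forms, with coefficients of degree $O(\nu)$ in $x$, have a common zero in $\PP^{a-1}\times\PP^{b-1}$. If $a+b-2\ge m+1$, this is automatic. Otherwise $a,b\le m+1$, and by elimination theory it is equivalent to the vanishing of certain polynomials in the coefficients, which depend only on $a,b,m$.

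Thus our points are isolated points of an algebraic subset of $\C^{m+1}$ defined by equations of degree $O(\nu)$. By B\'ezout's inequality there are $O(\nu^{m+1})$ of them. Summing over $t$ and the charts gives the first claim. If $\Crit(I,J)$ is finite, then $a+b-2\le m+1$ at each point of $\crit(I,J)$, and the bilinear equations have $O(1)$ solutions there.
\end{proof}

\begin{proposition}\label{P1}
Let $F$ and $F'$ be independent random matrix polynomials on $\cB_m$, and fix $s$. Outside a negligible event, every $s$-admissible pair $(I,J)$ has the following properties.

$(A_m)$ The set $\crit(I,J)$ is finite.

$(B_m)$ The set $\Crit(I,J)$ is finite.

$(C_m)$ No triple in $\Crit(I,J)$ satisfies $w^tF'_{IJ}(y)v=0$.
\end{proposition}

\begin{proof}
We prove the statements for all $s$ together. Statement $(A_0)$ always holds, since $\cB_0$ is a point. We show that $(A_m)\Rightarrow(B_m)\Rightarrow(C_m)\Rightarrow(A_{m+1})$. There are $\nu^{O(1)}$ admissible pairs, so we may take unions over them.

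\smallskip
$(A_m)\Rightarrow(B_m)$. We first show that the following event is negligible.

\smallskip
$(*)$ \emph{There are an $(s+1)$-admissible pair $(I_1,J)$, an index $i\notin I_1$ and a point $x\in\crit(I_1,J)$ such that the $i$-th row of $M(x)$ annihilates all of $\ker M_{I_1J}(x)$.}
\smallskip

Fix $I_1,J,i$ and $K$, and condition on the rows of $F$ indexed by $I_1$. They determine $\crit(I_1,J)$. By $(A_m)$ and Lemma \ref{L5} we may assume that it has $O(\nu^{m+2})$ points. For each of them choose a non-zero vector $v_x\in\ker M_{I_1J}(x)$. By Lemma \ref{L4} we may assume that $\rho(v_x)\le\nu^{-K}$ for all $x$. Both assumptions concern only the conditioned rows. The $i$-th row of $F$ is independent of them, so the $i$-th row of $M(x)$ annihilates $v_x$ for some $x$ with probability $O(\nu^{m+2-K})$. Since $K$ is arbitrary, $(*)$ is negligible.

Now suppose that $\crit(I,J)$ is finite and $\Crit(I,J)$ is not. Then the fiber over some point $x$ contains a complete irreducible curve $\gamma$. One of $[v]$, $[w]$ is non-constant on $\gamma$. By transposition it is enough to treat the case of $[w]$.

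If $J\subset I$ and $w_i\equiv0$ on $\gamma$ for all $i\in I\sm J$, then $\gamma$ lies in $\Crit(J,J)$, and we replace $I$ by $J$. After this we can choose $i\in I$ such that $w_i\not\equiv0$ on $\gamma$ and $(I_1,J)$ is $(s+1)$-admissible, where $I_1=I\sm\{i\}$. Indeed, we take $i\in I\sm J$ if $J\subsetneq I$, and any $i$ with $w_i\not\equiv0$ if $I\subset J$.

The image of $\gamma$ in $\PP(\C^I)$ is a curve, so it meets the hyperplane $w_i=0$. The corresponding triple is critical for $(I_1,J)$, whence $x\in\crit(I_1,J)$. At another point of $\gamma$ we have $w_i\ne0$. So the $i$-th row of $M_{IJ}(x)$ is a linear combination of the other rows, and it annihilates $\ker M_{I_1J}(x)$. Thus $(*)$ occurs.

\smallskip
$(B_m)\Rightarrow(C_m)$. Condition on $F$. By Lemmas \ref{L4} and \ref{L5} we may assume that there are $O(\nu^{m+2})$ critical triples, each with $\rho(v)\le\nu^{-K}$. For a given triple choose a chart containing it and an index $i$ with $w_i\ne0$. Condition also on all entries of $F'$ except the $i$-th row of its constant coefficient. Then $w^tF'_{IJ}(y)v=0$ has probability at most $\rho(v)$. Again $K$ is arbitrary.

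\smallskip
$(C_m)\Rightarrow(A_{m+1})$. Let $F$ be a random matrix polynomial on $\cB_{m+1}$, and suppose that $\crit(I,J)$ is infinite. It is complete and finite over $\cB_{m+1}$, so it contains a complete curve on which some coordinate $y_j$ is non-constant. This curve meets the face $y_j=0$. A critical triple over this face is critical for $F|_{y_j=0}$, and it satisfies $w^tF'_{IJ}v=0$ with $F'=\partial_jF|_{y_j=0}$. These two matrices are the coefficients of $y_j^0$ and $y_j^1$ in $F$. They are independent random matrix polynomials on $\cB_m$, so the event is negligible by $(C_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $T=T_{\cG,Q}$. For each set $S\subset\N_d$ with $\#S=d-3$ choose $j\in S$, which is possible since $d\ge4$. Let $F$ and $F'$ be the restrictions of $T$ and $\partial_jT$ to the face
$$
\{z_i=0\text{ for all }i\in S\}\cong\cB_3 .
$$
By \eqref{fiber} and \eqref{TGQ}, their coefficients correspond to the indices $n$ with $n_i=-R$ for $i\in S\sm\{j\}$, and with $n_j=-R$ and $n_j=1-R$, respectively. If $R\ge2$, all these indices have $n_j<0$. If $d\ge5$, they all have $n_i<0$ for a fixed $i\in S\sm\{j\}$. In both cases none of them is zero and no two are opposite. So $F$ and $F'$ do not involve $\vk$ or $Q$, and they are independent random matrix polynomials.

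By $(C_3)$ with $I=J=\N_\nu$, outside a negligible set of graphs $Z(T)$ avoids all these faces, whatever $Q$ is. Suppose that $Z(T)$ had a component of dimension at least $d-3$. Some $d-3$ coordinates $z_i$, $i\in S$, would be algebraically independent on it. Being complete, the component would project onto $(\PP^1)^S$ and would meet the corresponding face. Hence $\dim Z(T)\le d-4$.
\end{proof}

\section{Proof of the uniqueness theorem}\label{S5}

\subsection{The range is a spectral invariant}
Korotyaev and Saburova \cite{KS20} minimize the support of the index form within its class. We minimize its size instead, and read the minimum from traces, as in the trace formulas of \cite{KS22}.

\begin{lemma}\label{L6}
Let $(\cG',Q')$ be Floquet isospectral to $(\cG,Q)$, where $\cG$ has range $R$. Then $\cG'$ has range $R$ for a suitable choice of representatives.
\end{lemma}

\begin{proof}
Fix $j\in\N_d$. Suppose that the $j$-th coordinate $\tau_j$ of the index has mean value greater than $R$ along some closed path of $G'_*$. The largest mean value $\alpha>R$ is attained, since each closed path splits into simple cycles. Let $k$ be the length of a closed path attaining it.

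Put $z_i=1$ for $i\ne j$ and expand $\Tr(-H'(z))^k$ using \eqref{fiber}. A term containing a factor from $\vk'+Q'$ comes from a closed path of length less than $k$, and its degree in $z_j$ is at most $(k-1)\alpha$. So the coefficient of $z_j^{k\alpha}$ counts closed paths of length $k$ with mean $\alpha$, and it is positive. But $\Tr H'(z)^k=\Tr H(z)^k$ has degree at most $kR$ in $z_j$, a contradiction.

Thus $R-\tau_j$ has a non-negative sum along every closed path. Let $g_j(a)\in\Z$ be the least sum of $R-\tau_j$ along a path ending at the vertex $a$, the empty path included. For an edge $\mathbf e$ from $a$ to $b$ we have $g_j(b)\le g_j(a)+R-\tau_j(\mathbf e)$. Applying this also to the reversed edge, we get
$$
|\tau_j(\mathbf e)+g_j(b)-g_j(a)|\le R .
$$
It remains to use \eqref{gauge} with $g=(g_1,\dots,g_d)$.
\end{proof}

\subsection{From matrices to graphs}
In the next proof, the device of confining the relevant primes to the divisors of one determinant is borrowed from the theory of random integer matrices, see \cite{NW22}.

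\begin{lemma}\label{L7}
Outside a negligible event, twenty independent uniformly distributed $\nu\times\nu$ matrices with entries in $\{0,1\}$ generate $\mathrm{Mat}_\nu(\Z)$ as a ring with unit.
\end{lemma}

\begin{proof}
First consider ten such matrices over a fixed algebraically closed field. A subspace of dimension $k$, $0<k<\nu$, is the graph of a $(\nu-k)\times k$ matrix $\Xi$ over some $k$ coordinates. In the corresponding block form, it is invariant under $A$ if and only if
$$
A_{21}+A_{22}\Xi-\Xi A_{11}-\Xi A_{12}\Xi=0 .
$$
Put $n=k(\nu-k)$ and condition on all blocks except the blocks $A_{21}$. We obtain $10n$ independent equations of degree at most $2$ in $n$ unknowns. Each holds at a given point with probability at most $\frac12$. By Lemma \ref{L3} they are solvable with probability at most $(10e)^n4^n2^{-10n}\le8^{-n}$. Hence the probability of a non-trivial common invariant subspace is at most
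$$
\sum_{0<k<\nu}\binom\nu k8^{-k(\nu-k)}=O(2^{-\nu}),
$$
uniformly in the field. If there is none, the ten matrices generate the full matrix algebra, by Burnside's theorem.

Apply this over $\C$ to the first ten matrices. When they generate the full algebra, their words of length less than $\nu^2$ span it, and these words have entries at most $\nu^{\nu^2}$. Some $\nu^2$ of them span a subgroup of $\mathrm{Mat}_\nu(\Z)$ of finite index $D\le(\nu^{\nu^2+2})^{\nu^2}$. The number $D$ has $O(\nu^5)$ prime divisors. Condition on the first ten matrices and apply the estimate to the other ten, over $\overline\F_p$, for each prime $p\mid D$. With probability $1-O(\nu^52^{-\nu})$ they generate $\mathrm{Mat}_\nu(\F_p)$ for all these $p$. The index of the ring generated by all twenty matrices then divides $D$ and is prime to $D$, so it equals $1$.
\end{proof}

\begin{lemma}\label{L8}
Let $\mathcal A$ be a set of matrices with non-negative integer entries which is closed under transposition and generates $\mathrm{Mat}_\nu(\Z)$. Let $\Phi(A)=CAC^{-1}$ with $C\in\mathrm{GL}_\nu(\C)$. Suppose that for each $A\in\mathcal A$ the matrix $\Phi(A)$ has non-negative integer entries and $\Phi(A^t)=\Phi(A)^t$. Then $\Phi$ is conjugation by a permutation matrix.
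\end{lemma}

\begin{proof}
Passing to words in $\mathcal A$, we see that $\Phi$ maps $\mathrm{Mat}_\nu(\Z)$ into itself and commutes with transposition. Let $E_{ij}$ be the matrix units. The integer matrix $\Pi=\Phi(E_{ii})$ satisfies $\Tr\Pi^t\Pi=\Tr\Pi=1$. Hence $\Pi=E_{\sigma(i)\sigma(i)}$ for a permutation $\sigma$. It follows that $\Phi(E_{ij})=\epsilon_{ij}E_{\sigma(i)\sigma(j)}$ with integers satisfying $\epsilon_{ij}\epsilon_{ji}=1$. For each $i,j$ some word $W$ in $\mathcal A$ has $W(i,j)>0$, and $\Phi(W)$ has non-negative entries. So $\epsilon_{ij}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\nu\ge2$. Outside a negligible set of graphs the following hold:

(a) $\dim Z(T_{\cG,Q})\le d-4$ for all $Q$;

(b) the matrices $A_n$, $n\ne0$, generate $\mathrm{Mat}_\nu(\Z)$;

(c) no permutation matrix conjugates $A_{(1,0,\dots,0)}$ to its transpose.

\no Here (a) is Theorem \ref{T3}. Property (b) follows from Lemma \ref{L7}, since there are $\frac12((2R+1)^d-1)\ge20$ independent matrices $A_n$. For (c), fix a permutation $\sigma$. The map $(i,j)\mapsto(\sigma(j),\sigma(i))$ has at most $\nu$ fixed points, hence at most $(\nu^2+\nu)/2$ orbits. So (c) fails with probability at most $\nu!\,2^{-(\nu^2-\nu)/2}$.

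Fix such a graph and any $Q$. Item \emph{iii}) follows from (a) and Theorem \ref{T2}, after the substitution $\mu=-(z_1\cdots z_d)^R\lambda$.

\emph{i}) The graph $\cG'$ has $\nu$ vertices per period, and by Lemma \ref{L6} we may assume that it has range $R$. Then $T_{\cG',Q'}$ has degree at most $2R$ in each variable and has the same characteristic polynomial as $T_{\cG,Q}$. By Theorem \ref{T2} there are a constant matrix $C$ and a sign $\epsilon$ such that $H'(z)=CH(z^\epsilon)C^{-1}$. Comparing coefficients, we get
\begin{equation}\label{coef}
A'_n=CA_{\epsilon n}C^{-1}\quad(n\ne0),\qquad
\vk'+Q'-A'_0=C(\vk+Q-A_0)C^{-1}.
\end{equation}
Since $A_{-n}=A_n^t$ and $A'_{-n}=(A'_n)^t$, property (b) and Lemma \ref{L8} allow us to take $C$ to be a permutation matrix. The off-diagonal part of the second identity then gives $A'_0=CA_0C^{-1}$. So this permutation and the sign $\epsilon$ define an isomorphism of $\cG$ onto $\cG'$. It preserves degrees, and the diagonal part shows that it carries $Q$ to $Q'$.

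\emph{ii}) Let $\cG'=\cG$, with the same representatives. In \eqref{coef} the sign $\epsilon=-1$ is excluded by (c). So $C$ commutes with all $A_n$, $n\ne0$. By (b) it is scalar, and $Q'=Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $P$ and $P'$ be the two dispersion polynomials. Their resultant with respect to $\lambda$ is a Laurent polynomial vanishing on an open subset of $\T^d$, so it is zero. By Gauss's lemma $P$ is irreducible over $\C(z)$, and therefore it divides $P'$. Both are monic in $\lambda$ and $\deg P'\le\nu=\deg P$. Hence $P'=P$, and property \emph{i}) applies.
\end{proof}

\end{document}
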